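# Sequential measurements reach the Heisenberg limit in spin chain magnetometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic field at one end of a spin chain can be estimated by repeatedly measuring the other end. Simulations of short, regularly spaced sequences suggested Heisenberg scaling for this scheme, but long sequences were later found to return to the standard limit. Here, we prove that irregular timing achieves Heisenberg scaling for every chain length. One trajectory of measurements, in a fixed basis and at predetermined times, gives mean squared error $O(T^{-2})$ in total time $T$. The bound holds over a whole interval of fields and for every initial state. Only $O(\log T)$ measurements are needed, which is optimal. With a second basis and classical feedback, the error at long times is at most $\pi^2/(4T^2)$ times a factor that tends to one as the chain grows. No protocol can improve this constant, even with full control of the spin that feels the field.

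*Introduction.—* The mean squared error of a sensor operated for a time $T$ decreases as $T^{-1}$ at the standard limit and as $T^{-2}$ at the Heisenberg limit [1]. For a field $B$ coupled to one spin through $B\sigma^x$, the best possible error over a fixed range of fields is asymptotically $\pi^2/(4T^2)$ [2]. Protocols that attain it use state preparation, coherent control and direct readout. How much of this precision survives if one can only measure a single distant spin?

Montenegro, Jones, Bose and Bayat [3] proposed measuring the last spin of a Heisenberg chain at regular intervals, $n_{\rm seq}$ times between resets. They fitted the simulated error by $T^{-\nu}n_{\rm seq}^{-\beta}$, with $\nu\approx1$ and $\beta\approx1.21$, and extrapolated to Heisenberg scaling. However, Yang, Montenegro and Bayat [4] found that the measured probe forgets its past, so that the Fisher information $\mathcal F$ eventually grows only linearly (see also Ref. [5]).

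Quadratic scaling has been obtained with further resources:

(i) With a freshly prepared probe for every shot, combining several interrogation times stabilizes a quadratic Fisher information [6]. This is a local figure of merit.

(ii) With fast unitary control on all sites, one measurable qubit suffices to learn a whole Hamiltonian with Heisenberg scaling and near-linear cost in the chain length $N$ [7].

(iii) With coherent control of the readout spin, Kiukas, Yuasa and Burgarth [8] reached the maximal value $\mathcal F/T^2=4$ for $N=2$ and asked how close longer chains can come. Their numerical values were about $0.6$, $0.1$ and $0.02$ for $N=5$, $10$ and $20$.

Here, we show that measurements on the last spin suffice, without any reset or control pulse. We first obtain global Heisenberg scaling in the setting of Ref. [3] by choosing the waiting times and the estimator. We then show that, with two bases and feedback, long chains approach the optimal constant.

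*The Model.—* We take the single-parameter probe of Ref. [3],

$$H=H_N=-J\sum_{j=1}^{N-1}\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+1}+B\sigma_1^x ,\tag{1}$$

with known $J>0$. The field lies in an arbitrary fixed interval $I=[B_{\min},B_{\max}]$ with $0<B_{\min}<B_{\max}$. Its sign must be fixed, because $B$ and $-B$ give the same $\sigma_N^z$ statistics from the state $|{\downarrow}\cdots{\downarrow}\rangle$. We write $d=2^N$ and $U(t)=e^{-iHt}$, and denote the eigenstates of $\sigma^x$ by $|\pm\rangle$.

*Sequential Measurement Protocol.—* The chain evolves for a time $\tau_i$, spin $N$ is measured projectively, and the cycle is repeated without reset. As in Ref. [3], each measurement acts instantaneously on the state and is charged a time $t_{\rm meas}$. Every trajectory must satisfy

$$\sum_i\tau_i+n_{\rm seq}t_{\rm meas}\le T .\tag{2}$$

We may also require $\tau_i\ge\tau_{\min}$ for any fixed $\tau_{\min}$, so no fast measurements are assumed. An estimator $\widehat B$ is judged by its worst-case error

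$$\mathrm{MSE}=\sup_{B\in I}\ \sup_{\rho}\ \mathbb E(\widehat B-B)^2 ,\tag{3}$$

where $\rho$ is the unknown initial state.

*Precision Bounds.—* Górecki *et al.* [2] consider a Hamiltonian $B\Lambda$ with arbitrary adaptive control and a flat prior on a fixed interval. They prove that $T^2$ times the mean squared error is asymptotically at least $\pi^2/(\lambda_+-\lambda_-)^2$, where $\lambda_\pm$ are the extreme eigenvalues of $\Lambda$. The exchange interaction and the measurements are a special case of control, so

$$\liminf_{T\to\infty}T^2\,\mathrm{MSE}\ge\frac{\pi^2}{4}.\tag{4}$$

This known bound already excludes the super-Heisenberg scaling left open in Ref. [3].

Moreover, once any classical randomness is fixed, $n_{\rm seq}$ binary outcomes give at most $2^{n_{\rm seq}}$ different estimates. Averaging over $I$ yields

$$\mathrm{MSE}\ge\frac{|I|^2}{12}\,4^{-n_{\rm seq}} .\tag{5}$$

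Heisenberg scaling therefore needs $\Omega(\log T)$ measurements.

*Single-Trajectory Sensing.—* Our first result attains both optimal orders at once.

**Theorem 1.** *Fix $N\ge2$, $J$, $I$, $t_{\rm meas}$ and $\tau_{\min}$. There is a constant $C$ such that, for all sufficiently large $T$, one trajectory of $\sigma_N^z$ measurements at predetermined times gives*

$$\mathrm{MSE}\le\frac{C}{T^2},\qquad n_{\rm seq}\le C\log(JT).\tag{6}$$

*In fact, $\mathbb E(\widehat B-B)^4\le C^2/T^4$ for every $B\in I$ and every initial state.*

The error is thus exponentially small in $n_{\rm seq}$, in place of the power law of Ref. [3].

The mechanism is an exact oscillation of the interacting chain. The two states fully polarized along $x$ are eigenstates of $H$ with the same exchange energy. Hence

$$G=|{+}\cdots{+}\rangle\langle{-}\cdots{-}|\quad\text{obeys}\quad U^\dagger(t)\,G\,U(t)=e^{2iBt}G .\tag{7}$$

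Call a finite sequence of $\sigma^z_N$ measurements a *burst*. Although $G$ acts on all $N$ spins, we prove that its expectation is a weighted sum of outcome probabilities of bursts. The same bursts, run in reverse order, herald states that carry this coherence. Placing a long wait between two bursts then gives a Ramsey signal whose contrast does not decay. The memory loss found in Ref. [4] now replaces initialization, since a burst with discarded outcomes drives every state toward $\mathbb 1/d$. The proof is in Secs. I–III of the Supplemental Material (SM).

*Time as Resource.—* The constant in Theorem 1 depends on $N$. To remove this dependence, we allow both $\sigma_N^z$ and $\sigma_N^x$, the two bases used for two-parameter estimation in Ref. [3]. The basis and the waiting time may now depend on earlier outcomes.

**Theorem 2.** *For every $a\in(0,1)$ there is a constant $A_a$, depending only on $a$, with the following property. Fix $N\ge6$, $J$, $I$, $t_{\rm meas}$ and $\tau_{\min}$. For all sufficiently large $T$, one adaptive trajectory of $O(\log T)$ measurements of $\sigma_N^z$ and $\sigma_N^x$ gives*

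$$\mathrm{MSE}\le\frac{\pi^2}{4T^2}\left(1+\frac{A_a}{N^{a}}\right).\tag{8}$$

This is our main result. Together with Eq. (4), it determines the optimal performance of long probes:

$$\lim_{N\to\infty}\ \limsup_{T\to\infty}\ T^2\inf_{\rm protocols}\mathrm{MSE}=\frac{\pi^2}{4}.\tag{9}$$

The proof is in Secs. IV and V of the SM. Measurements in two bases control the other spins through the Zeno effect, as in Refs. [9,10]. Zeno protection throughout the sensing period would cost too many measurements, so the chain must evolve freely for long intervals. After a measurement, however, spin $N$ has the same state in both branches of a superposition. One of the two polarized branches therefore carries a flipped spin.

We show that this defect spends at most a fraction $4/N$ of its time at site 1, and we measure only when the chain has nearly recurred. The phase then accumulates at a rate of at least $2-10/N$ per unit field, compared with the ideal rate $2$. Single-flip states of the other branch provide the quantum memory needed for optimal phase estimation [11].

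*Protocol Robustness.—* Equation (7) holds for arbitrary isotropic couplings $J_j$. Consequently, Theorem 1 survives unknown bond disorder $|J_j-J|\le c$, where $c>0$ does not depend on $T$. Such disorder causes no error floor. Under local dephasing at rate $\gamma$, the theorem holds as long as $\gamma T$ is below a constant. Both statements are proved in Sec. III of the SM.

*Conclusions.—* Sequential measurements on one remote spin give global Heisenberg scaling from a single trajectory, with the optimal order of measurements and no initialization. With feedback between two bases, long chains approach the ultimate precision.

These results are asymptotic. We have not bounded how $C$, the thresholds on $T$ or the tolerated noise depend on $N$, and this dependence may be severe. The order of limits in Eq. (9) is therefore essential. Efficient schedules, intervals containing $B=0$, and a single-basis version of Theorem 2 remain open.

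---

# Supplemental Material

Sections I–III prove Theorem 1 and its robustness. Sections IV and V prove Theorem 2.

## I. What the last spin can observe

Let $\Pi^\uparrow,\Pi^\downarrow$ be the projectors of $\sigma_N^z$. The maps $\mathcal L=[H,\cdot\,]$ and $\mathcal P_\gamma=\Pi^\gamma(\cdot)\Pi^\gamma$ are self-adjoint for the Hilbert–Schmidt inner product. A burst with outcomes $\boldsymbol\gamma$ has Kraus operator and effect

$$K=\Pi^{\gamma_n}U(\tau_n)\cdots\Pi^{\gamma_1}U(\tau_1),\qquad E=K^\dagger K=e^{i\tau_1\mathcal L}\mathcal P_{\gamma_1}\cdots e^{i\tau_n\mathcal L}\mathcal P_{\gamma_n}(\mathbb 1).$$

Let $\mathcal O$ be the complex span of all effects. By analyticity in the $\tau_i$, it is the smallest subspace that contains $\mathbb 1$ and is invariant under $\mathcal L$, $\mathcal P_\uparrow$ and $\mathcal P_\downarrow$. For the same reason, restricting to $\tau_i\ge\tau_{\min}$ does not change it.

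**Lemma 1.** *Let $B\ne0$, $N\ge 1$, and take $H=H_N+h\sigma_N^z$. Then $\mathcal O$ contains every operator that commutes with $\sigma_N^z$, and $\mathcal O^\perp\subseteq\ker\mathcal L$. If $h\ne0$, then $\mathcal O^\perp=\{0\}$.*

*Proof.* We use induction on $N$ and begin with the first assertion. For $N=1$ it holds because $\Pi^\gamma\in\mathcal O$. For $N\ge2$, write $H$ in blocks with respect to spin $N$:

$$H=\begin{pmatrix}H_\uparrow&V\\V^\dagger&H_\downarrow\end{pmatrix},\qquad H_{\uparrow,\downarrow}=H_{N-1}\mp J\sigma_{N-1}^z\pm h,\qquad V=-2J\,|{\downarrow}\rangle\langle{\uparrow}|_{N-1}.\tag{S1}$$

Then $V^\dagger V=4J^2P$, where $P=|{\uparrow}\rangle\langle{\uparrow}|_{N-1}$.

Put $\mathcal O_\gamma=\{X:X\otimes\Pi^\gamma\in\mathcal O\}$ and take $X\in\mathcal O_\downarrow$. The lower diagonal block of $\mathcal L(X\otimes\Pi^\downarrow)$ is $[H_\downarrow,X]$. The upper and lower diagonal blocks of $\mathcal L^2(X\otimes\Pi^\downarrow)$ are

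$$-2VXV^\dagger\qquad\text{and}\qquad[H_\downarrow,[H_\downarrow,X]]+\{V^\dagger V,X\}.$$

Thus $[H_\downarrow,X]$ and $\{P,X\}$ lie in $\mathcal O_\downarrow$, while $VXV^\dagger\in\mathcal O_\uparrow$. Likewise $V^\dagger\mathcal O_\uparrow V\subseteq\mathcal O_\downarrow$. Hence $\mathcal O_\downarrow$ also contains $PXP$ and

$$(1-P)X(1-P)=X-\{P,X\}+PXP.$$

So $\mathcal O_\downarrow$ contains $\mathbb 1$ and is invariant under the three maps of a chain of $N-1$ spins with end field $J\neq0$. By induction it contains every operator. The same argument applies to $\mathcal O_\uparrow$, which proves the first assertion.

Next, $\mathcal O^\perp$ is invariant under $\mathcal L$, so it is spanned by operators $X\ne0$ with $[H,X]=\omega X$. Each such $X$ is block off-diagonal. Then $X^\dagger X$ commutes with $H$ and with $\Pi^\gamma$, and hence with all of $\mathcal O$. By the first assertion it is a combination of $\Pi^\uparrow$ and $\Pi^\downarrow$. Since $H$ has a nonzero off-diagonal block, it is a multiple of $\mathbb 1$.

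We may therefore take $X$ unitary, and then

$$X^\dagger HX=H+\omega,\qquad X^\dagger\sigma_N^zX=-\sigma_N^z .$$

The trace of the first identity gives $\omega=0$. The two identities then give $2^Nh=\mathrm{Tr}(H\sigma_N^z)=0$, so no such $X$ exists when $h\ne0$. ∎

From now on $h=0$. Identification from one end of an uninitialized chain, and arguments by equivalence of realizations like the one in part (b) below, appear in Ref. [12].

**Lemma 2.**

*(a) For every $B\in I$, $G\in\mathcal O$.*

*(b) Any two different fields in $I$ give different statistics for some burst applied to $\mathbb 1/d$.*

*(c) For every $\epsilon>0$, some burst with discarded outcomes maps all states to within trace distance $\epsilon$ of $\mathbb 1/d$, for all $B\in I$.*

*Proof.* (a) Since $\mathcal LG=2BG$ and $B\neq 0$, the operator $G$ is orthogonal to $\ker\mathcal L\supseteq\mathcal O^\perp$.

(b) Suppose all statistics agree at $B$ and $B'$. By analyticity and differentiation in the $\tau_i$, $\mathrm{Tr}\,\mathsf w(\mathbb 1)$ agrees for every word $\mathsf w$ in $\mathcal L,\mathcal P_\uparrow,\mathcal P_\downarrow$. These maps are self-adjoint, so the vectors $\mathsf w(\mathbb 1)$ have the same Gram matrix at both fields. Hence $\mathsf w_B(\mathbb 1)\mapsto\mathsf w_{B'}(\mathbb 1)$ defines a unitary $\mathcal O_B\to\mathcal O_{B'}$ that intertwines the two maps $\mathcal L$. By Lemma 1,

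$$\mathrm{Tr}_{\mathcal O}\,\mathcal L^2=\mathrm{Tr}\,\mathcal L^2=2d\,\mathrm{Tr}H^2=2d^2\,[3(N-1)J^2+B^2].$$

Thus $B=B'$.

(c) Fix $B$ and let $\sigma(t)=U^\dagger(t)\sigma_N^zU(t)$. Choose measurement instants $t_j$ such that the $\sigma(t_j)$ span the same space as all the $\sigma(t)$. By analyticity, they can be chosen successively with gaps of at least $\tau_{\min}$.

The resulting channel is unital and does not increase the Hilbert–Schmidt norm. It preserves the norm of $X$ only if $X$ commutes with every $\sigma(t_j)$. Effects are products of the projectors $[\mathbb 1\pm\sigma(t)]/2$, so $X$ then commutes with $\mathcal O$. As $\mathcal O$ contains $G$ and all block-diagonal operators, $X$ is a scalar.

The channel is therefore a strict contraction on traceless operators, and by continuity it remains so at nearby fields. Cover $I$ by finitely many such neighborhoods, concatenate their bursts, and repeat the result sufficiently often. ∎

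## II. Frequency estimation from logarithmically many samples

The next lemma is a version of robust phase estimation [13]. The usual schedule takes $O(\log^2T)$ samples. Random times, an idea also used in Ref. [14], remove one logarithm.

**Lemma 3.** *Let $\eta=1/100$, $p\ge2$, $Z\ge1$ and $m=\lceil1536Z^2(p+2)\rceil$. For every bounded interval $I$ and every $L>0$, there are an estimator $\widehat B\in I$ and at most $m[1+\log_2(1+L|I|)]$ times $t_k\ge0$, with $\sum_kt_k\le2mL$, such that the following holds. If $B\in I$ and the complex data $z_k$ satisfy*

$$|z_k|\le Z,\qquad\big|\mathbb E[z_k\mid z_1,\dots,z_{k-1}]-e^{2iBt_k}\big|\le\eta,$$

*then $\mathbb E|\widehat B-B|^p\le201\,(2/L)^p$.*

*Proof.* Take a centered grid in $I$ of spacing $\eta/L$. Say that a difference $\Delta$ of grid points has rank $r\ge1$ if $2^{r-1}\le L|\Delta|<2^r$. At most $200\cdot2^r$ differences have rank $r$.

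For each $j=0,\dots,\lfloor\log_2(1+L|I|)\rfloor$, draw $m$ times independently and uniformly from $[0,2^{-j}L]$. For $\Delta$ of rank $r$, put $f_k=|1-e^{-2i\Delta t_k}|$. Since $f_k\le\min(2,2^{1+r-j})$,

$$\sum_kf_k\le6mr,\qquad\sum_kf_k^2\le12mr .\tag{S2}$$

For the $mr$ times with $j<r$, the variable $f_k^2/2=1-\cos2\Delta t_k$ lies in $[0,2]$ and has mean at least $1/2$. By Hoeffding's inequality,

$$\sum_kf_k^2/2\ge mr/4\tag{S3}$$

except with probability at most $e^{-mr/32}$. Since $\sum_r200\cdot2^re^{-mr/32}<1$, we can fix times for which Eq. (S3) holds for every difference of every rank.

Let $\widehat B$ maximize $S(b)=\mathrm{Re}\sum_kz_ke^{-2ibt_k}$ over the grid, and let $b_0$ be the grid point nearest to $B$. Then $|B-b_0|\le\eta/(2L)$, so the conditional mean of $z_k$ is within $2\eta$ of $e^{2ib_0t_k}$. If $\Delta=b-b_0$ has rank $r$, the conditional means of the terms of $S(b_0)-S(b)$ add up to at least

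$$\sum_k\big(f_k^2/2-2\eta f_k\big)\ge mr/8 .$$

The $k$th term lies in $[-Zf_k,Zf_k]$. The Azuma–Hoeffding inequality and Eq. (S2) give

$$\Pr[S(b)\ge S(b_0)]\le e^{-mr/(1536Z^2)}\le2^{-(p+2)r}.$$

Therefore

$$\mathbb E\max(1,L|\widehat B-b_0|)^p\le1+\sum_{r\ge1}200\cdot2^{r}\,2^{pr}\,2^{-(p+2)r}=201 .$$

Finally, $L|\widehat B-B|\le2\max(1,L|\widehat B-b_0|)$. ∎

## III. Heisenberg scaling in a fixed basis

### A. A Ramsey signal from bursts

Fix $b\in I$. By Lemma 2(a), there are finitely many bursts $\alpha$ and complex weights $w_{\alpha\boldsymbol\gamma}$ such that

$$G_B:=\sum_{\alpha,\boldsymbol\gamma}w_{\alpha\boldsymbol\gamma}E_{\alpha\boldsymbol\gamma}(B)$$

equals $G$ at $B=b$. The Hamiltonian is real and symmetric in the $\sigma^z$ basis. Performing the steps of a burst in reverse order therefore has Kraus operator $K^{\mathsf T}$. It maps $\mathbb 1/d$ to the unnormalized state $E^{\mathsf T}/d$.

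A *round with wait $t$* consists of the following steps, carried out once for each ordered pair $(\alpha,\alpha')$:

1. Apply the burst of Lemma 2(c) and wait $\tau_{\min}$.
2. Apply burst $\alpha$ in reverse order, obtaining $\boldsymbol\gamma$.
3. Wait for the time $t$.
4. Apply burst $\alpha'$, obtaining $\boldsymbol\gamma'$.

Let $z$ be the sum of $d\,w_{\alpha\boldsymbol\gamma}w_{\alpha'\boldsymbol\gamma'}$ over all pairs. It is bounded by a constant $Z$ that does not depend on $t$. If step 1 produced exactly $\mathbb 1/d$, its mean would be $\mathrm{Tr}[U^\dagger(t)G_BU(t)\,G_B^{\mathsf T}]$. By Eq. (7), $\mathrm{Tr}(GG^{\mathsf T})=1$ and the Cauchy–Schwarz inequality,

$$\big|\mathrm{Tr}[U^\dagger(t)G_BU(t)\,G_B^{\mathsf T}]-e^{2iBt}\big|\le\|G_B-G\|_2\,\big(2+\|G_B-G\|_2\big).\tag{S4}$$

The right side does not depend on $t$, and it is below $\eta/4$ on a neighborhood $I_b$ of $b$. Choose step 1 accurate enough to change the mean by at most $\eta/4$. Then, for every $B\in I_b$, every $t$ and every incoming state,

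$$|\mathbb Ez-e^{2iBt}|\le\eta/2 .\tag{S5}$$

Because the incoming state is arbitrary, Eq. (S5) also holds conditionally on earlier rounds. Lemma 3 with $p=4$ now gives an estimator $\widehat B_b$ whose error has fourth moment $O(L^{-4})$, uniformly on $I_b$. It uses time $O(L)$ and $O(\log L)$ measurements.

### B. Covering the whole interval

Choose finitely many neighborhoods $I_b$ that cover $I$. There is $\delta>0$ such that the $\delta$-neighborhood in $I$ of any point lies in one of them.

By Lemma 2(b) and compactness, there are finitely many bursts whose vector $\mathbf q(B)$ of outcome probabilities on $\mathbb 1/d$ satisfies

$$\|\mathbf q(B)-\mathbf q(B')\|_\infty\ge\kappa>0\quad\text{whenever}\quad|B-B'|\ge\delta .$$

Run each of them $O(\log T)$ times. Precede every run by a burst from Lemma 2(c) that makes the bias at most $\kappa/8$. By the Azuma–Hoeffding inequality, all observed frequencies are within $\kappa/3$ of $\mathbf q(B)$, except with probability $O(T^{-4})$. The field that best fits them in the maximum norm is then within $\delta$ of $B$. It selects a member of the cover that contains $B$.

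The full protocol runs this stage and the rounds for *every* member of the cover, with $L$ a sufficiently small multiple of $T$. The schedule is therefore predetermined, obeys Eq. (2), and has $O(\log T)$ measurements. Afterwards we output the estimator of the selected member. Then

$$\mathbb E(\widehat B-B)^4\le\sum_{b:\,B\in I_b}\mathbb E(\widehat B_b-B)^4+|I|^4\,O(T^{-4})=O(T^{-4}),$$

where the sum runs over the finite cover. This proves Theorem 1. ∎

### C. Disorder and dephasing

The proof tolerates a bias $\eta$ in Eq. (S5) and a bias $\kappa/4$ in the selection stage. Both are twice what was used.

Replace $J$ by unknown couplings $J_j$ with $|J_j-J|\le c$. The bursts have bounded duration, so their action changes by $O(c)$. Equation (7) remains exact, so the estimate (S4) changes by $O(c)$ uniformly in $t$. Local dephasing changes the outcome distribution of any round or burst by $O(\gamma T)$. Both changes fit within the margins when $c$ and $\gamma T$ are below constants independent of $T$.

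## IV. Emulating an ideal sensor by measurements

Call spins $1,\dots,N-1$ the *register*. Let $|0\rangle$ be its state $|{+}\cdots{+}\rangle$. For $1\le j\le N-1$, let $|j\rangle$ be the state with a single $|-\rangle$ at site $j$, and let $|N\rangle=|{-}\cdots{-}\rangle$. Put $\mathcal M=\mathrm{span}\{|0\rangle,\dots,|N-1\rangle\}$ and

$$g=2-\frac{10}{N},\qquad Q_s=\exp\big(igsu\,|N\rangle\langle N|\big).$$

An *ideal protocol* for an unknown $u\in[-u_0,u_0]$ acts on the span of $|0\rangle,\dots,|N\rangle$. It is a finite adaptive sequence of state preparations, unitaries, basis measurements, coin tosses and gates $Q_s$. The values $s\ge0$ are predetermined, and their sum, the *cost*, is at most 1.

**Lemma 4.** *Fix $N\ge6$, an ideal protocol, $u_0$ and $\epsilon'>0$. There are $n_0$ and $T_0$ such that, for every $b\in I$ and $T\ge T_0$, some adaptive sequence of at most $n_0$ measurements of $\sigma_N^z$ and $\sigma_N^x$ has the following properties. It lasts at most $(1+1/N)T$. At the field $B=b+u/T$, it reproduces the ideal output distribution within total variation $\epsilon'$, for all $|u|\le u_0$ and all initial states.*

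*Proof.* If the lemma fails, there are $b_n\in I$ and $T_n\to\infty$ for which no protocol with at most $n$ measurements works. Pass to a subsequence with $b_n\to b_*$. We obtain a contradiction by constructing, along a further subsequence, protocols with a bounded number of measurements.

Call an operation on the register *available* if finite protocols at the field $b_*$ approximate it arbitrarily well. By continuity, each such approximation also works at $b_n+u/T_n$ for large $n$, uniformly in $|u|\le u_0$. Short or zero waits may be used here. Indeed, by recurrence, any $U(\tau)$ at $b_*$ is approximated arbitrarily well by some $U(\tau')$ with $\tau'\ge\tau_{\min}$.

### A. Unitaries are available

After a measurement, spin $N$ is in a known pure state. Alternating the two bases without waiting leaves the register untouched. It brings spin $N$ to any desired eigenstate $|e\rangle$ of $\sigma^x$ or $\sigma^z$, with failure probability exponentially small in the number of attempts.

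Repeated measurement then gives $\langle e|U(t/k)|e\rangle^k\to e^{-it\langle e|H|e\rangle}$ as $k\to\infty$. The limit is unitary, so the failure probability vanishes. The generators obtained in this way are

$$H_{N-1}\pm J\sigma_{N-1}^z,\qquad H_{N-1}\pm J\sigma_{N-1}^x .$$

They generate $\mathfrak{su}(2^{N-1})$, by the following argument from Ref. [10]. Up to factors of $i$, their Lie algebra contains $H_j$ and the three $\sigma_j^\mu$ for $j=N-1$. Whenever this holds for some $j\ge2$, it also contains

$$\sum_\mu[\sigma_j^\mu,[\sigma_j^\mu,H_j]]=-8J\,\boldsymbol\sigma_{j-1}\cdot\boldsymbol\sigma_j,$$

and hence $H_{j-1}$. Commutators with the $\sigma_j^\mu$ isolate every $\sigma_{j-1}^\mu\sigma_j^\nu$, and commutators of these give $\sigma_{j-1}^\mu$. By induction the algebra contains all nearest-neighbor generators, and hence everything. Positive times suffice because the group is compact.

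### B. Measurement and preparation are available

Prepare spin $N$ in $|{\downarrow}\rangle$, wait $\tau$, and measure $\sigma_N^z$. By Eq. (S1), the Kraus operators on the register are

$$K_\downarrow=e^{-i\tau H_\downarrow}(1-2J^2\tau^2P)+O(\tau^3),\qquad K_\uparrow=-i\tau V+O(\tau^2).$$

Undo $e^{-i\tau H_\downarrow}$ after each outcome $\downarrow$. Repeat up to $\lfloor v/\tau^2\rfloor$ times, stopping at the first outcome $\uparrow$. As $\tau\to0$, the branches "no flip" and "flip" tend to the maps with Kraus operators

$$1-P+e^{-2J^2v}P\qquad\text{and}\qquad\sqrt{1-e^{-4J^2v}}\;|{\downarrow}\rangle\langle{\uparrow}|_{N-1}.$$

For large $v$, this measures $\sigma_{N-1}^z$ and leaves that spin in $|{\downarrow}\rangle$. Combined with unitaries, it gives every basis measurement and every pure-state preparation on the register.

### C. Recurrences on the scale of the total time

Diagonalize $H(B)$ within each eigenspace of the conserved quantity $\sum_j\sigma_j^x$. By Rellich's theorem [15], the eigenvalues $\lambda_i(B)$ and orthonormal eigenvectors $|\phi_i(B)\rangle$ can be chosen analytic in $B$. Define, at $B=b_*$,

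$$D=\sum_i\lambda_i'\,|\phi_i\rangle\langle\phi_i|,\qquad\lambda_i'=\langle\phi_i|\sigma_1^x|\phi_i\rangle .$$

Let $\Omega_n=T_n(\lambda_i(b_n))_i\in\mathbb R^d$. By a diagonal argument, pass to a subsequence on which $\mathbf k\cdot\Omega_n$ converges in $[-\infty,\infty]$ for every $\mathbf k\in\mathbb Z^d$. The vectors $\mathbf k$ with a finite limit form a subgroup $\Gamma$. On $\Gamma$ the limit is additive, so it equals $\mathbf k\cdot\mathbf r$ for some $\mathbf r\in\mathbb R^d$.

Let $s'$ be uniformly distributed on any fixed interval. The Fourier coefficients of the distribution of $s'(\Omega_n-\mathbf r)$ modulo $2\pi$ tend to 1 on $\Gamma$ and to 0 elsewhere. This distribution therefore converges weakly to the Haar measure of the closed subgroup annihilated by $\Gamma$. That measure gives positive weight to every neighborhood of the origin. Hence, for every $s>0$, there are $s_n\to s$ with $s_n(\Omega_n-\mathbf r)\to0$ modulo $2\pi$.

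Since $T_n\lambda_i(b_n+u/T_n)=\Omega_{n,i}+u\lambda_i'(b_n)+O(1/T_n)$, it follows that

$$e^{-iH(b_n+u/T_n)\,s_nT_n}\longrightarrow e^{-is(R+uD)},\qquad R=\sum_ir_i|\phi_i\rangle\langle\phi_i|,\tag{S6}$$

uniformly in $|u|\le u_0$. Neither $R$ nor $s_n$ depends on $u$.

### D. The effective coupling

Let $D_+=\langle+|D|+\rangle_N$ and $R_+=\langle+|R|+\rangle_N$, which act on the register. The operator $D_+$ conserves the number of spins in $|-\rangle$. It therefore leaves $\mathcal M$ invariant and has $|N\rangle$ as an eigenvector. Let $x_+$ be its mean eigenvalue on $\mathcal M$, and let $x_-$ be its eigenvalue on $|N\rangle$.

The operator $1-D$ is positive semidefinite and vanishes on $|+\rangle^{\otimes N}$. On the sector with one $|-\rangle$, its trace equals that of $1-\sigma_1^x$, which is 2. Thus $x_+\ge1-2/N$.

The state $|N\rangle\otimes|+\rangle$ lies in the sector with one $|+\rangle$. In that sector, $H$ is a constant plus $2J$ times the Laplacian of a path, plus a potential $2B$ at site 1. Writing $\phi_i(j)$ for the amplitude of an eigenvector at site $j$,

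$$x_-=-1+2\sum_i|\phi_i(1)|^2|\phi_i(N)|^2\le-1+2\max_i|\phi_i(N)|^2 .$$

We claim that $|\phi_i(N)|^2\le4/N$. Put $y_l=\phi_i(N-l)/\phi_i(N)$. The eigenvalue equation at sites $2,\dots,N$ reads

$$y_{l+1}+y_{l-1}=2\chi y_l,\qquad y_{-1}=y_0=1,$$

for some real $\chi$. We must show that $\sum_{l=0}^{N-1}y_l^2\ge N/4$.

- If $\chi\ge1$, the sequence is nondecreasing, so the sum is at least $N$.
- If $\chi\le0$, the conserved quantity $y_l^2+y_{l-1}^2-2\chi y_ly_{l-1}=2(1-\chi)$ gives $y_l^2+y_{l-1}^2\ge2$. The sum is at least $2\lfloor N/2\rfloor$.
- If $\chi=\cos q$ with $0<q<\pi/2$, then $y_l=\cos[q(l+\frac12)]/\cos(q/2)$. The sum is at least $N/2+\sin(2Nq)/(4\sin q)$. The second term is negative only if $2Nq>\pi$, and then $\sin q>1/N$, so it exceeds $-N/4$.

This proves the claim. Hence $x_-\le-1+8/N$, and

$$x_+-x_-\ge g.\tag{S7}$$

### E. The phase gate

Prepare spin $N$ in $|+\rangle$ and wait as in Eq. (S6), with $s/k$ in place of $s$. Then measure $\sigma_N^x$ and apply $e^{isR_+/k}$. As $n\to\infty$, the Kraus operator for the outcome $+$ tends to

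$$1-i\frac{su}{k}D_++O(k^{-2}).$$

Repeat this $k$ times, with $k$ a multiple of $N^2$. Conjugate the steps cyclically by the $N^2$ Weyl (clock and shift) operators of $\mathcal M$, extended by the identity on its complement. This averages $D_+$ on $\mathcal M$ to $x_+\mathbb 1$. On the span of $|0\rangle,\dots,|N\rangle$, the product is

$$e^{-isux_+}\exp\big[isu(x_+-x_-)|N\rangle\langle N|\big]+O(1/k),$$

uniformly in $|u|\le u_0$. In particular, the probability of any outcome $-$ is $O(1/k)$. By Eq. (S7), rescaling $s$ by $g/(x_+-x_-)\le1$ yields $Q_s$ up to a global phase. The waits add up to at most $(s+o(1))T_n$.

Now choose $k$ large, then choose the accuracy of the finitely many available operations, and finally take $n$ large. The total error is below $\epsilon'$, the number of measurements is bounded, and the duration is at most $(1+o(1))T_n$. This is the required contradiction. ∎

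## V. Reaching the optimal constant

**Lemma 5.** *For $a\in(0,1)$, $N\ge6$ and every $u_0$, some ideal protocol has an output $\widehat u\in[-u_0,u_0]$ with*

$$\sup_{|u|\le u_0}\mathbb E(\widehat u-u)^2\le\frac{\pi^2}{4}\big(1+O(N^{-a})\big).$$

*The implied constant depends only on $a$.*

*Proof.* Put $\epsilon=N^{-a}/2$ and $p=(2+a)/(1-a)$. Note that $1/3\le g\le2$.

*First stage.* Prepare $(|0\rangle+|N\rangle)/\sqrt2$ and apply $Q_s$ with $s=2t/g$. Two such runs, one for each quadrature, give a variable $z$ with $|z|=\sqrt2$ and mean $e^{2iut}$. Apply Lemma 3 on $[-u_0,u_0]$ with $L=\epsilon g/(8m)$. At a cost of at most $\epsilon$, this gives an estimate $u_1$ with

$$\mathbb E|u_1-u|^p=O(\epsilon^{-p}).\tag{S8}$$

The constant depends on neither $u_0$ nor $N$.

*Second stage.* We build the sine state of Ref. [11], with amplitudes

$$c_j=\sqrt{\frac{2}{N+2}}\,\sin\frac{\pi(j+1)}{N+2},\qquad 0\le j\le N .$$

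Start in $|N\rangle$. For $j=0,\dots,N-1$, rotate an amplitude of modulus $c_j$ from $|N\rangle$ into $|j\rangle$, apply $Q_{(1-\epsilon)/N}$, and subtract the phase predicted by $u_1$. At a cost of $1-\epsilon$, this produces

$$\sum_{j=0}^Nc_je^{ij\varphi}|j\rangle,\qquad\varphi=\frac{g(1-\epsilon)(u-u_1)}{N}.$$

Measure in the Fourier basis, shifted by half a step with probability $1/2$. The outcome $\theta$ takes $2N+2$ equally spaced values in $(-\pi,\pi]$. Its probability is $|\sum_jc_je^{ij\xi}|^2/(2N+2)$, where $\xi=\theta-\varphi$. Set

$$\widehat u=u_1+\frac{N\theta}{g(1-\epsilon)},\qquad\text{so that}\qquad\widehat u-u=\frac{N\xi}{g(1-\epsilon)} .$$

Let $Y=2-2\cos\xi$. Averages over the grid of outcomes equal integrals for trigonometric polynomials of degree below $2N+2$. Multiplication by $Y$ acts on the coefficients $c_j$, extended by zero, as the discrete Laplacian. Parseval's identity therefore gives

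$$\mathbb EY=2-2\cos\frac{\pi}{N+2}\le\frac{\pi^2}{N^2},\qquad\mathbb EY^2=(\mathbb EY)^2+2c_0^2=O(N^{-3}),$$

for every $\varphi$.

If $|\varphi|\le\pi/2$, then $|\xi|\le3\pi/2$, and on this range $\xi^2\le Y+O(Y^2)$. Hence $\mathbb E\xi^2\le\pi^2N^{-2}[1+O(1/N)]$.

If $|\varphi|>\pi/2$, then $|u-u_1|>N/2$ and $|\widehat u-u|\le3|u-u_1|$. By Eq. (S8), this case contributes $O(\epsilon^{-p}N^{2-p})=O(N^{-a})$.

Altogether,

$$\mathbb E(\widehat u-u)^2\le\frac{\pi^2[1+O(1/N)]}{g^2(1-\epsilon)^2}+O(N^{-a})=\frac{\pi^2}{4}\big(1+O(N^{-a})\big).$$

Clipping $\widehat u$ to $[-u_0,u_0]$ can only reduce the error. ∎

**Proof of Theorem 2.** First run the protocol of Theorem 1 for a time $T/N$, and call its estimate $b\in I$. Put $T'=(1-2/N)T$ and $u=(B-b)T'$. Theorem 1 gives $\mathbb Eu^4\le C'$, where $C'$ does not depend on $T$, $B$ or the initial state.

Choose $u_0$ with $4C'/u_0^2\le1/N$, and then $\epsilon'$ with $4u_0^2\epsilon'\le1/N$. Use Lemma 4, with reference field $b$ and time $T'$, to emulate the protocol of Lemma 5. Clip the result to $[-u_0,u_0]$ and output $\widehat B=b+\widehat u/T'$. The total time is at most $T/N+(1+1/N)T'\le T$. The second part adds only a bounded number of measurements.

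If $|u|\le u_0$, the emulation raises the conditional value of $\mathbb E(\widehat u-u)^2$ by at most $4u_0^2\epsilon'$. If $|u|>u_0$, then $(\widehat u-u)^2\le4u^4/u_0^2$. Therefore

$$T'^2\,\mathbb E(\widehat B-B)^2\le\frac{\pi^2}{4}\big(1+O(N^{-a})\big)+\frac2N ,$$

with an implied constant that depends only on $a$. Since $T'=(1-2/N)T$, this proves Eq. (8). ∎
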